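\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts}
\usepackage{theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{The}[Lem]{Theorem}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Rem}[Lem]{Remark}
\newcommand{\qed}{\hbox{\rule{6pt}{6pt}}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Sharp trace inequalities on the Tsallis relative entropy\\ and operator monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
Furuichi's upper bound for the Tsallis relative entropy of positive matrices is improved by a commutator term, with a constant which is best possible and independent of the dimension. The bound is also extended from the generalized logarithm to all operator monotone functions, by means of an Araki-type trace inequality for arbitrary operator means.

\section{Introduction}

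The Tsallis entropy \cite{Tsa} is a one-parameter deformation of the Shannon entropy. Its relative version for matrices was estimated from above by Furuichi, Yanagi and Kuriyama \cite{FYK} and by Furuichi \cite{Fur}, who extended the logarithmic trace inequality of Hiai and Petz \cite{HP}. We strengthen this estimate in two directions.

All matrices are complex $n\times n$ matrices. We write $X>0$ if $X$ is positive definite, and $[X,Y]\equiv XY-YX$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. The eigenvalues of $A>0$ are $\mu_1(A)\geq\cdots\geq\mu_n(A)$. The relation $A\prec_w B$ means $\sum_{i\leq k}\mu_i(A)\leq\sum_{i\leq k}\mu_i(B)$ for all $k$. The relation $A\prec_{w\log}B$ means the same with products, and it implies $A\prec_w B$. If also $\det A=\det B$, we write $A\prec_{\log}B$.

Put $\ln_\lambda x\equiv(x^\lambda-1)/\lambda$ and $\ln_0x\equiv\log x$. For $X,Y>0$ and $p>0$, let
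$$
D_\lambda(X|Y)\equiv\Tr[X^{1-\lambda}(\ln_\lambda X-\ln_\lambda Y)],\qquad
C_p\equiv(X^{-p/2}Y^pX^{-p/2})^{1/p}.
$$
Here $D_\lambda$ is the Tsallis relative entropy. Furuichi's inequality \cite[Theorem 3.3]{Fur} states that
\begin{equation}\label{furuichi}
D_\lambda(X|Y)\leq-\Tr[X\ln_\lambda C_p]\qquad(0<\lambda\leq1,\ p\geq1).
\end{equation}

The exponents in (\ref{furuichi}) are by now well understood. The log-majorization of Bebiano, Lemos and da Provid\^encia \cite{BLP} gives (\ref{furuichi}) for all $p\geq\lambda$, and Fujii and Seo \cite{FS} treated other real orders $\lambda$. Liu and Cheng \cite{LC} allowed monotone weights in the underlying Araki-type inequality. Vuong \cite{Vuo}, continuing work of Shi, Wei and Wang, found the exact range of its reverse. These results concern power functions, and they give no lower bound for the gap in (\ref{furuichi}). For $p=1$, inequality (\ref{furuichi}) is a case of the comparison of the standard and the maximal $f$-divergences \cite{Mat,HM}. There equality is known to force commutativity if $\lambda<1$ \cite{HM}; see also \cite{CC} for a strictly monotone interpolation between the two sides.

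Our first result (Theorem \ref{the_sharp}) is that, for $0\leq\lambda\leq1$ and $p\geq1$,
\begin{equation}\label{main}
D_\lambda(X|Y)+\frac{(1-\lambda^2)(2-\lambda)}{24}\,
\frac{\|[X,Y]\|_2^2}{\|X\|^{1+\lambda}\|Y\|^{2-\lambda}}
\leq-\Tr[X\ln_\lambda C_p].
\end{equation}
For each $\lambda$, no larger constant is possible. Our second result (Theorem \ref{the_om}) is that (\ref{furuichi}) remains true, on the same range $p\geq1$, with any operator monotone function in place of $\ln_\lambda$ and with any monotone weight. In this form it characterizes operator monotonicity. To our knowledge, (\ref{main}) is new even for $\lambda=0$ and $p=1$, and the second result is new for $p>1$ even without a weight.

\section{An Araki-type trace inequality for operator means}

In this section, $g$ is a positive operator monotone function on $(0,\infty)$, and
$$
A\,\sigma B\equiv A^{1/2}g(A^{-1/2}BA^{-1/2})A^{1/2}\qquad(A,B>0)
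$$
is the associated operator mean. We do not require $g(1)=1$. The choice $g(x)=x^\lambda$ gives the geometric mean $A\sharp_\lambda B$. We need three classical results.

\begin{Lem}{\bf(\cite{Ara})}\label{araki}
For $A,B>0$ and $p\geq1$, we have $A^{1/2}BA^{1/2}\prec_{\log}(A^{p/2}B^pA^{p/2})^{1/p}$. In particular, $\Tr[AB]\leq\Tr[(A^{p/2}B^pA^{p/2})^{1/p}]$.
\end{Lem}

\begin{Lem}{\bf(\cite{Han})}\label{hansen}
For $A>0$, $0<s\leq1$ and $0<K\leq I$, we have $KA^sK\leq(KAK)^s$. The inequality is reversed for $K\geq I$.
\end{Lem}

\begin{Lem}{\bf(\cite{KA})}\label{kubo}
The mean $A\,\sigma B$ is monotone in $A$ and in $B$, and $Z(A\,\sigma B)Z^*=(ZAZ^*)\,\sigma(ZBZ^*)$ for invertible $Z$. There is a finite positive measure $\nu$ such that
$$
A\,\sigma B=\int_{[0,1]}A\,!_tB\,d\nu(t),\qquad A\,!_tB\equiv\left((1-t)A^{-1}+tB^{-1}\right)^{-1}.
$$
\end{Lem}

Fix $p\geq1$. For $M,U,V>0$, put
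$$
T_M(U)\equiv(M^{p/2}U^pM^{p/2})^{1/p},\qquad S_M\equiv T_M(U)\,\sigma\,T_M(V).
$$
Both are homogeneous of degree one in $M$. The next lemma allows us to normalize $U\sigma V$.

\begin{Lem}\label{normalize}
Suppose that $U$ and $V$ commute, and put $M'=T_M(U\sigma V)$. Then there are commuting $U',V'>0$ such that $U'\sigma V'=I$, $T_{M'}(U')=T_M(U)$ and $T_{M'}(V')=T_M(V)$.
\end{Lem}
{\it Proof}:
The matrix $H=U\sigma V$ commutes with $U$ and $V$. The polar decomposition gives $M^{p/2}H^{p/2}=(M')^{p/2}W$ with $W$ unitary. Put $U'=WUH^{-1}W^*$ and $V'=WVH^{-1}W^*$. Then $U'\sigma V'=I$ by Lemma \ref{kubo}, and
$$
(M')^{p/2}(U')^p(M')^{p/2}=M^{p/2}H^{p/2}(UH^{-1})^pH^{p/2}M^{p/2}=M^{p/2}U^pM^{p/2}.
$$
The same calculation applies to $V'$.
\hfill\qed

\medskip
Choose an orthonormal eigenbasis of $M$, ordered by decreasing eigenvalues, and let $P_k$ be the projection onto the span of its first $k$ vectors. We shall flatten the spectrum of $M$ below $\mu_k(M)$. This device is due to Liu and Cheng \cite{LC}, and we adapt it to means.

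\begin{Lem}\label{flatten}
Suppose that $\mu_k(M)=1$. Put $P=P_k$, $P^\perp=I-P$ and $N=MP+P^\perp$. Then
$$
PS_MP\geq PS_NP,\qquad P^\perp S_NP^\perp\leq P^\perp(U\sigma V)P^\perp .
$$
\end{Lem}
{\it Proof}:
Put $K=P+MP^\perp$, so that $M=KN=NK$ and $K\leq I\leq N$. Lemma \ref{hansen} with $s=1/p$ gives
$$
T_M(U)\geq K^{p/2}T_N(U)K^{p/2},\qquad T_N(U)\leq N^{p/2}UN^{p/2},
$$
and likewise for $V$. By Lemma \ref{kubo}, $S_M\geq K^{p/2}S_NK^{p/2}$ and $S_N\leq N^{p/2}(U\sigma V)N^{p/2}$. It remains to use $KP=P$ and $NP^\perp=P^\perp$.
\hfill\qed

\medskip
The following proof passes from a determinant to partial products of eigenvalues. A step of this kind, carried out with shorted operators, appears in \cite{Tom}.

\begin{Lem}\label{wlog}
If $U$ and $V$ commute and $z\mapsto\log g(e^z)$ is concave, then $T_M(U\sigma V)\prec_{w\log}S_M$.
\end{Lem}
{\it Proof}:
By Lemma \ref{normalize}, we may assume $U\sigma V=I$, and we must show $M\prec_{w\log}S_M$. By homogeneity we may assume $\mu_k(M)=1$ for the index $k$ under consideration. Take $P$ and $N$ as in Lemma \ref{flatten}, and put $A=T_N(U)$ and $B=T_N(V)$.

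The matrix $A^{-p}B^p$ is similar to $(U^{-1}V)^p$. Hence $A^{-1/2}BA^{-1/2}\prec_{\log}U^{-1}V$ by Lemma \ref{araki}. The concavity assumption and Karamata's inequality give
$$
\det S_N=\det A\,\det g(A^{-1/2}BA^{-1/2})\geq\det N\,\det U\,\det g(U^{-1}V)=\det N .
$$
Let $\det_P$ denote the determinant of the compression to the range of $P$. Fischer's inequality, Lemma \ref{flatten} and Cauchy interlacing now yield
$$
\prod_{i\leq k}\mu_i(M)=\det N\leq{\det}_P(S_N)\,{\det}_{P^\perp}(S_N)\leq{\det}_P(S_M)\leq\prod_{i\leq k}\mu_i(S_M).
$$
\hfill\qed

\begin{The}\label{the_mean}
Let $\sigma$ be any operator mean, $p\geq1$ and $M,U,V>0$ with $UV=VU$. For every non-negative non-decreasing function $w$ on $(0,\infty)$, we have
\begin{equation}\label{mean}
\Tr[w(M)M(U\sigma V)]\leq\Tr\left[w(M)\left(T_M(U)\,\sigma\,T_M(V)\right)\right].
\end{equation}
The same inequality holds with any $P_k$ in place of $w(M)$.
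\end{The}
{\it Proof}:
For the mean $!_t$, the function $\log g(e^z)=-\log(1-t+te^{-z})$ is concave. Lemmas \ref{araki} and \ref{wlog} therefore give
$$
\Tr[M(U\,!_tV)]\leq\Tr[T_M(U\,!_tV)]\leq\Tr[T_M(U)\,!_t\,T_M(V)].
$$
The two outer terms can be integrated by Lemma \ref{kubo}. This proves (\ref{mean}) for $w=1$ and every $\sigma$.

Next let $P=P_k$, and normalize $\mu_k(M)=1$. By Lemma \ref{flatten} and the case $w=1$ applied to $N$,
\begin{align*}
\Tr[PS_M]&\geq\Tr[S_N]-\Tr[P^\perp S_N]\\
&\geq\Tr[N(U\sigma V)]-\Tr[P^\perp(U\sigma V)]=\Tr[PM(U\sigma V)].
\end{align*}
Finally, $w(M)$ is a linear combination of $P_1,\dots,P_n$ with non-negative coefficients.
\hfill\qed

\begin{Cor}\label{cor_ah}
For every operator mean $\sigma$, $X,Y>0$ and $p\geq1$, we have
$$
X^{1/2}g(C_p)X^{1/2}\prec_{\log}\left(X^{p/2}g(C_p)^pX^{p/2}\right)^{1/p}\prec_wX\sigma Y .
$$
If $\log g(e^z)$ is concave, then $\prec_w$ can be replaced by $\prec_{w\log}$.
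\end{Cor}
{\it Proof}:
The first relation is Lemma \ref{araki}. Take $M=X$, $U=I$ and $V=C_p$. Then $S_M=X\sigma Y$, and the middle matrix is $M'$ of Lemma \ref{normalize}. Theorem \ref{the_mean} for $M',U',V'$ gives $\sum_{i\leq k}\mu_i(M')\leq\Tr[P_k(X\sigma Y)]$, where $P_k$ now belongs to $M'$. Ky Fan's maximum principle proves the second relation. The last assertion is Lemma \ref{wlog}.
\hfill\qed

\begin{Rem}
For $g(x)=x$, Theorem \ref{the_mean} is \cite[Theorem 4]{LC}. For $g(x)=x^\lambda$, Corollary \ref{cor_ah} contains the Ando--Hiai log-majorization $(X^p\sharp_\lambda Y^p)^{1/p}\prec_{\log}X\sharp_\lambda Y$ \cite{AH}. The middle matrix is the $1/p$-th power of the mean of $X^p$ and $Y^p$ with the function $g(x^{1/p})^p$. This deformation appears in \cite{Yam}, where the corresponding Ando--Hiai inequality for an extreme eigenvalue is proved for the means defined by generalized Karcher equations.
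\end{Rem}

\section{On Furuichi's inequality for operator monotone functions}

In this section, $g$ need not be positive. Let $e_1,\dots,e_n$ be an orthonormal basis with $Xe_i=x_ie_i$, and put
$$
Q_g^w(X,Y)\equiv\sum_iw(x_i)\,x_i\,\langle g(Y/x_i)e_i,e_i\rangle .
$$
This is a quasi-entropy in the sense of Petz \cite{Pet}. For $w=1$ and $g=\ln_\lambda$, it equals $-D_\lambda(X|Y)$. We first compute it for a resolvent.

\begin{Lem}\label{resolvent}
Let $u>0$ and $g(x)=-1/(x+u)$. Put $G=(uX+Y)^{-1}$, $R_i=\left((ux_i)^{-1}I+Y^{-1}\right)^{-1}$ and $w_i=w(x_i)$. Then
\begin{align*}
Q_g^w(X,Y)-\Tr[w(X)Xg(C_1)]
&=\sum_iw_i\langle R_i[X,G]e_i,[X,G]e_i\rangle\\
&\quad+\frac u2\sum_{i,j}x_ix_j(w_i-w_j)(x_i-x_j)|G_{ij}|^2,
\end{align*}
where $G_{ij}$ are the entries of $G$ in the basis $(e_i)$.
\end{Lem}
{\it Proof}:
Put $G_i=(ux_iI+Y)^{-1}$. Since $(C_1+uI)^{-1}=X^{1/2}GX^{1/2}$, the left side equals $\sum_iw_ix_i^2\langle(G-G_i)e_i,e_i\rangle$. Two applications of the resolvent identity give
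$$
G_i=G+uG(X-x_iI)G+u^2G(X-x_iI)G_i(X-x_iI)G .
$$
The vector $\zeta_i=(X-x_iI)Ge_i=[X,G]e_i$ satisfies $\|\zeta_i\|^2=\sum_j(x_i-x_j)^2|G_{ij}|^2$, and $u^2x_i^2G_i=ux_iI-R_i$. Therefore
\begin{align*}
x_i^2\langle(G-G_i)e_i,e_i\rangle
&=ux_i^2\sum_j(x_i-x_j)|G_{ij}|^2-ux_i\|\zeta_i\|^2+\langle R_i\zeta_i,\zeta_i\rangle\\
&=u\sum_jx_ix_j(x_i-x_j)|G_{ij}|^2+\langle R_i\zeta_i,\zeta_i\rangle .
\end{align*}
Multiply by $w_i$, sum over $i$, and symmetrize in $i$ and $j$.
\hfill\qed

\begin{The}\label{the_om}
Let $g$ be operator monotone on $(0,\infty)$, and let $w$ be non-negative and non-decreasing. For $X,Y>0$ and $p\geq1$, we have
\begin{equation}\label{om}
\Tr[w(X)Xg(C_p)]\leq\Tr[w(X)Xg(C_1)]\leq Q_g^w(X,Y).
\end{equation}
\end{The}
{\it Proof}:
Adding a constant to $g$ changes the three terms by the same amount. We may thus replace $g$ by $g(x+\varepsilon)-g(\varepsilon)+1$ and let $\varepsilon\to0$ afterwards. So we assume $g>0$.

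The first inequality is Theorem \ref{the_mean} with $M=X$, $U=I$ and $V=C_p$. By Lemma \ref{kubo}, it suffices to prove the second one for $g(x)=x/((1-t)x+t)$ with $0\leq t\leq1$. For $t=0$ and $t=1$ it is an equality. Otherwise $g(x)=\alpha-\beta/(x+u)$ with $\beta,u>0$, and both sums in Lemma \ref{resolvent} are non-negative.
\hfill\qed

\medskip
For $w=1$, the second inequality in (\ref{om}) is known \cite{Mat,HM}. The case $w=1$, $g=\ln_\lambda$ of the theorem contains (\ref{furuichi}). Among functions which are continuous at the origin, the hypothesis on $g$ cannot be weakened.

\begin{Pro}
Let $g$ be continuous on $[0,\infty)$. Suppose that $\Tr[w(X)Xg(C_p)]\leq Q_g^w(X,Y)$ holds in every dimension, for all $X,Y,p,w$ as in Theorem \ref{the_om}. Then $g$ is operator monotone.
\end{Pro}
{\it Proof}:
Let $C>0$, let $P$ be a projection, and let $e$ be a unit vector with $Pe=e$. For $0<\varepsilon<1$, take
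$$
X=ee^*+(1-\varepsilon)(P-ee^*)+\varepsilon(I-P),\qquad Y=T_X(C),
$$
and let $w$ be the indicator function of $[1,\infty)$. Then $C_p=C$, and the assumption reads $\langle g(C)e,e\rangle\leq\langle g(Y)e,e\rangle$. Letting $\varepsilon\to0$, we obtain
$$
\langle h(C^p)e,e\rangle\leq\langle h(PC^pP)e,e\rangle,\qquad h(x)\equiv g(x^{1/p}).
$$
Choose $C^p=B_1\oplus B_2$ and the projection $P$ onto the vectors $(v,v)$. This gives $h(B_1)+h(B_2)\leq2h((B_1+B_2)/2)$, so $h$ is operator concave for every $p\geq1$.

In particular, $g(a)+g(b)\leq2g\left(((a^p+b^p)/2)^{1/p}\right)$ for $a,b>0$. The limit $p\to\infty$ shows that $g$ is non-decreasing. Thus $g-g(0)$ is non-negative and operator concave on $[0,\infty)$, and such a function is operator monotone \cite[Theorem V.2.5]{Bha}.
\hfill\qed

\begin{Rem}
The range $p\geq1$ in Theorem \ref{the_om} is also optimal. Take $g(x)=x$, $w=1$, $X={\rm diag}(1,m)$ and $Y=vv^*$ with $v=(1,1)^T/\sqrt2$. For $0<p<1$,
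$$
\Tr[XC_p]=\left(\frac{1+m^{-p}}2\right)^{1/p-1}\frac{1+m^{1-p}}2\longrightarrow\infty\qquad(m\to\infty),
$$
while $\Tr[XC_1]=Q_g^w(X,Y)=1$. For fixed large $m$, the violation persists under a small positive definite perturbation of $Y$.
\end{Rem}

\section{A sharp remainder for the Tsallis relative entropy}

In this section, we prove (\ref{main}). The commutator $[X,Y]$ is unchanged when a multiple of $I$ is added to $X$ or $Y$, so we differentiate along these shifts. For $0<\lambda<1$ and $X,Y>0$, put
\begin{align*}
\Delta_\lambda(X,Y)&\equiv\Tr[X^{1-\lambda}Y^\lambda]-\Tr[X\sharp_\lambda Y],\\
E_\lambda(X,Y)&\equiv\Tr[(X^{1/2}Y^{-1}X^{1/2})^\lambda]-\Tr[X^\lambda Y^{-\lambda}],\\
J_\lambda(X,Y)&\equiv\frac{\sin\pi\lambda}{2\pi}\int_0^\infty\left\|[X,(uX+Y)^{-1}]\right\|_2^2\,u^\lambda\,du,\\
F_\lambda(X,Y)&\equiv J_\lambda(X,Y)+\lambda E_{1-\lambda}(X,Y).
\end{align*}
All four are non-negative: $\Delta_\lambda$ by Theorem \ref{the_om}, and $E_\lambda$ by Lemma \ref{araki}. The gap in (\ref{furuichi}) at $p=1$ is $\Delta_\lambda(X,Y)/\lambda$. The next lemma shows that $\Delta$ and $E$ control each other.

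\begin{Lem}\label{shift}
For $0<\lambda<1$ and $X,Y>0$, we have
\begin{align}
\Delta_\lambda(X,Y)&\geq\int_0^\infty F_\lambda(X,Y+tI)\,dt,\label{shift1}\\
E_\lambda(X,Y)&\geq\lambda\int_0^\infty\!\!\int_0^\infty F_\lambda\left((Y^{-1}+tI)^{-1},X+rI\right)dt\,dr.\label{shift2}
\end{align}
\end{Lem}
{\it Proof}:
Put $G_u=(uX+Y)^{-1}$. The formula
\begin{equation}\label{power}
x^\lambda=\frac{\sin\pi\lambda}{\pi}\int_0^\infty\left(1-\frac u{x+u}\right)u^{\lambda-1}du
\end{equation}
gives $\Tr[X\sharp_\lambda Y]=\frac{\sin\pi\lambda}{\pi}\int_0^\infty\left(\Tr X-u\Tr[X^2G_u]\right)u^{\lambda-1}du$. We also have
$$
\Tr[X^2G_u^2]=\tfrac12\|[X,G_u]\|_2^2+\Tr[XG_uXG_u],\qquad\Tr[XG_uXG_u]=\Tr[(C_1+uI)^{-2}].
$$
Using these identities and the derivative of (\ref{power}), we get
$$
\frac d{dt}\Big|_{t=0}\Tr[X\sharp_\lambda(Y+tI)]
=\frac{\sin\pi\lambda}{\pi}\int_0^\infty\Tr[X^2G_u^2]\,u^\lambda du
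=J_\lambda(X,Y)+\lambda\Tr[C_1^{\lambda-1}].
$$
The derivative of $\Tr[X^{1-\lambda}(Y+tI)^\lambda]$ at $t=0$ is $\lambda\Tr[X^{1-\lambda}Y^{\lambda-1}]$. Since $Y$ is arbitrary, it follows that
$$
-\frac d{dt}\Delta_\lambda(X,Y+tI)=F_\lambda(X,Y+tI)\qquad(t\geq0).
$$
We integrate over $[0,\tau]$, drop the term $\Delta_\lambda(X,Y+\tau I)\geq0$, and let $\tau\to\infty$. This proves (\ref{shift1}).

Next, the first term of $E_\lambda(X,Y)$ equals $\Tr[(Y^{-1/2}XY^{-1/2})^\lambda]$. Its derivative in $X$ in the direction $I$ is
$$
\lambda\Tr[(Y^{-1/2}XY^{-1/2})^{\lambda-1}Y^{-1}]=\lambda\Tr[Y^{-1}\sharp_{1-\lambda}X^{-1}]=\lambda\Tr[X^{-1}\sharp_\lambda Y^{-1}].
$$
The corresponding derivative of $\Tr[X^\lambda Y^{-\lambda}]$ is $\lambda\Tr[X^{\lambda-1}Y^{-\lambda}]$. Hence
$$
-\frac d{dr}E_\lambda(X+rI,Y)=\lambda\Delta_\lambda\left((X+rI)^{-1},Y^{-1}\right).
$$
We integrate as before, using $E_\lambda\geq0$, and then apply (\ref{shift1}):
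$$
E_\lambda(X,Y)\geq\lambda\int_0^\infty\!\!\int_0^\infty F_\lambda\left((X+rI)^{-1},Y^{-1}+tI\right)dt\,dr .
$$
It remains to show $F_\lambda(A^{-1},B^{-1})=F_\lambda(B,A)$ for $A,B>0$. For $E_{1-\lambda}$ this symmetry holds because $A^{-1/2}BA^{-1/2}$ and $B^{1/2}A^{-1}B^{1/2}$ have the same eigenvalues. For $J_\lambda$, put $L=(uB+A)^{-1}$. Then $(uA^{-1}+B^{-1})^{-1}=ALB=BLA$, so that
$$
[A^{-1},(uA^{-1}+B^{-1})^{-1}]=LB-BL=-[B,L].
$$
\hfill\qed

\medskip
We write $\kappa_\lambda\equiv(1-\lambda^2)(2-\lambda)/24$.

\begin{Lem}\label{bootstrap}
For $0<\lambda<1$ and $X,Y>0$, we have
$$
F_\lambda(X,Y)\geq\lambda(2-\lambda)\kappa_\lambda\frac{\|[X,Y]\|_2^2}{\|X\|^{1+\lambda}\|Y\|^{3-\lambda}}.
$$
\end{Lem}
{\it Proof}:
Put $a=\|X\|$, $b=\|Y\|$ and $c=\|[X,Y]\|_2^2$. Let $\phi_\lambda$ be the infimum of $a^{1+\lambda}b^{3-\lambda}F_\lambda(X,Y)/c$ over all non-commuting pairs $X,Y>0$ of all sizes. Then $0\leq\phi_\lambda<\infty$.

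We estimate the two parts of $F_\lambda$. Since $[X,G_u]=-G_u[X,Y]G_u$ and $G_u\geq(ua+b)^{-1}I$, the beta integral gives
\begin{equation}\label{Jbound}
J_\lambda(X,Y)\geq c\,\frac{\sin\pi\lambda}{2\pi}\int_0^\infty\frac{u^\lambda\,du}{(ua+b)^4}
=\frac{\lambda(1-\lambda)(2-\lambda)}{12}\,\frac c{a^{1+\lambda}b^{3-\lambda}}.
\end{equation}
The matrix $Y_t=(Y^{-1}+tI)^{-1}$ has norm $b/(1+tb)$, and
$$
[X+rI,Y_t]=(I+tY)^{-1}[X,Y](I+tY)^{-1}.
$$
Hence $\|[X+rI,Y_t]\|_2^2\geq c(1+tb)^{-4}$. For $0<s<1$, inequality (\ref{shift2}) and the definition of $\phi_s$ yield
\begin{equation}\label{Ebound}
E_s(X,Y)\geq\frac{s\phi_sc}{b^{1+s}}\int_0^\infty\!\!\int_0^\infty(1+tb)^{s-3}(a+r)^{s-3}dt\,dr
=\frac{s\phi_s}{(2-s)^2}\,\frac c{a^{2-s}b^{2+s}}.
\end{equation}
For $s=1-\lambda$, the powers of $a$ and $b$ in (\ref{Jbound}) and (\ref{Ebound}) agree. Therefore
\begin{equation}\label{recursion}
\phi_\lambda\geq\frac{\lambda(1-\lambda)(2-\lambda)}{12}+\theta_\lambda\phi_{1-\lambda},\qquad
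\theta_\lambda\equiv\frac{\lambda(1-\lambda)}{(1+\lambda)^2}\in(0,1).
\end{equation}

The numbers $\phi_\lambda^*\equiv\lambda(2-\lambda)\kappa_\lambda$ satisfy (\ref{recursion}) with equality. Indeed, $\phi^*_{1-\lambda}=\lambda(1-\lambda)(2-\lambda)(1+\lambda)^2/24$ and $2+\lambda(1-\lambda)=(1+\lambda)(2-\lambda)$. Thus $\delta_\lambda=\phi_\lambda-\phi_\lambda^*$ satisfies
$$
\delta_\lambda\geq\theta_\lambda\delta_{1-\lambda}\geq\theta_\lambda\theta_{1-\lambda}\delta_\lambda .
$$
As $\delta_\lambda$ is finite and $\theta_\lambda\theta_{1-\lambda}<1$, we conclude that $\delta_\lambda\geq0$.
\hfill\qed

\begin{The}\label{the_sharp}
For $X,Y>0$, $0\leq\lambda\leq1$ and $p\geq1$, we have
\begin{equation}\label{sharp}
D_\lambda(X|Y)+\kappa_\lambda\frac{\|[X,Y]\|_2^2}{\|X\|^{1+\lambda}\|Y\|^{2-\lambda}}
\leq-\Tr[X\ln_\lambda(X^{-p/2}Y^pX^{-p/2})^{1/p}].
\end{equation}
For every $\lambda\in[0,1]$ and every $n\geq2$, the inequality fails at $p=1$ if $\kappa_\lambda$ is replaced by a larger constant.
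\end{The}
{\it Proof}:
The function $\ln_\lambda$ is operator monotone, so Theorem \ref{the_om} reduces (\ref{sharp}) to $p=1$. For $0<\lambda<1$, inequality (\ref{shift1}) and Lemma \ref{bootstrap} give
$$
\frac{\Delta_\lambda(X,Y)}\lambda\geq(2-\lambda)\kappa_\lambda\frac{\|[X,Y]\|_2^2}{\|X\|^{1+\lambda}}\int_0^\infty\frac{dt}{(\|Y\|+t)^{3-\lambda}}
=\kappa_\lambda\frac{\|[X,Y]\|_2^2}{\|X\|^{1+\lambda}\|Y\|^{2-\lambda}},
$$
which is (\ref{sharp}). The cases $\lambda=0$ and $\lambda=1$ follow by continuity.

We turn to the optimality. For $\lambda=p=1$, the two sides of (\ref{furuichi}) coincide and $\kappa_1=0$. Let $0\leq\lambda<1$. From (\ref{power}),
$$
\ln_\lambda x=\gamma_\lambda\int_0^\infty\left(\frac1{1+u}-\frac1{x+u}\right)u^\lambda du,\qquad
\gamma_\lambda\equiv\frac{\sin\pi\lambda}{\pi\lambda},\quad\gamma_0\equiv1.
$$
Suppose that $mI\leq X,Y\leq I$ with $0<m<1$. In Lemma \ref{resolvent} we then have
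$$
R_i\leq\frac u{1+u}I,\qquad\|[X,G]\|_2\leq\frac{\|[X,Y]\|_2}{m^2(1+u)^2}.
$$
Integrating that lemma with $w=1$, we obtain the reverse estimate
$$
-\Tr[X\ln_\lambda C_1]-D_\lambda(X|Y)\leq\frac{\gamma_\lambda\|[X,Y]\|_2^2}{m^4}\int_0^\infty\frac{u^{1+\lambda}du}{(1+u)^5}
=\frac{\kappa_\lambda}{m^4}\|[X,Y]\|_2^2 .
$$
Non-commuting pairs of this kind exist for every $m<1$, and they satisfy $\|X\|,\|Y\|\leq1$. Hence any admissible constant is at most $\kappa_\lambda/m^4$. Now let $m\to1$.
\hfill\qed

\begin{Rem}
The constant $\kappa_\lambda$ is the best one valid on the whole range $p\geq1$ of (\ref{furuichi}). We do not claim that it is optimal for an individual $p>1$. For $g=\ln_\lambda$ and $w=1$, the reduction to $p=1$ is not specific to our method: it follows from \cite{AH} if $\lambda=0$, and it can be derived from Furuta's inequality \cite{Furuta} if $\lambda>0$.
\end{Rem}

\begin{Cor}
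Let $X,Y>0$ and $p\geq1$.
\begin{itemize}
\item[(i)] If $X$ and $Y$ are density matrices and $0\leq\lambda\leq1$, then
$$
D_\lambda(X|Y)+\kappa_\lambda\|[X,Y]\|_2^2\leq-\Tr[X\ln_\lambda C_p].
$$
\item[(ii)] The Hiai--Petz inequality holds with a remainder:
$$
\Tr[X(\log X-\log Y)]+\frac{\|[X,Y]\|_2^2}{12\|X\|\|Y\|^2}\leq\frac1p\Tr[X\log(X^{p/2}Y^{-p}X^{p/2})].
$$
For $p=1$ the right side is the Belavkin--Staszewski relative entropy, and $1/12$ is best possible.
\item[(iii)] For $0<s<1$, Araki's trace inequality holds with a remainder:
$$
\Tr[X^sY^{-s}]+\frac{s^2(1-s^2)}{24}\,\frac{\|[X,Y]\|_2^2}{\|X\|^{2-s}\|Y\|^{2+s}}\leq\Tr[(X^{1/2}Y^{-1}X^{1/2})^s].
$$
\end{itemize}
\end{Cor}
{\it Proof}:
\begin{itemize}
\item[(i)] Use $\|X\|,\|Y\|\leq1$ in (\ref{sharp}).
\item[(ii)] This is the case $\lambda=0$ of Theorem \ref{the_sharp}.
\item[(iii)] Insert $\phi_s\geq s(2-s)\kappa_s$ into (\ref{Ebound}).
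\end{itemize}
\hfill\qed

\end{document}
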